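\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ddc}{dd^c}
\newcommand{\lowm}{{\underline{\mathrm m}}}
\newcommand{\upm}{{\overline{\mathrm m}}}
\newcommand{\Tube}{\mathrm{Tube}}

\title[Generalized Lelong numbers and the K\"ahler condition]{Generalized Lelong numbers without approximation, and the role of the K\"ahler condition}
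\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a positive plurisubharmonic current on an arbitrary complex manifold and let $V$ be a submanifold. We obtain three groups of results.

Firstly, if $V$ is compact K\"ahler, then $T$ has tangent currents and generalized Lelong numbers along $V$, and these numbers are totally intrinsic. The same holds over a domain of $V$ under weak conditions at its boundary. This removes the approximation hypothesis and the strongly admissible maps from theorems of V.-A.~Nguy\^en.

Secondly, the K\"ahler condition is necessary up to bimeromorphic equivalence: if a compact manifold $V$ is not bimeromorphic to a K\"ahler manifold, then some positive pluriharmonic current on $V\times\D$ has no tangent current along $V\times\{0\}$. We also give closed examples.

Thirdly, we give an optimal decay criterion for the existence of the Dinh--Sibony product, and a corresponding continuity theorem.
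\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a submanifold of dimension $l$ of a complex manifold $X$ of dimension $k>l$. We normalize $d^c$ so that $\ddc=\frac i\pi\partial\bar\partial$. For currents, \emph{positive} means weakly positive. A current $T$ is \emph{pluriharmonic} if $\ddc T=0$, and \emph{plurisubharmonic} if $\ddc T$ is positive.

\subsection{Main purpose of this work}

Nguy\^en \cite[Theorems 2.5 and 2.7]{N25}, building on \cite{N21}, defines generalized Lelong numbers of a positive plurisubharmonic current $T$ along a domain $B\Subset V$. He makes three assumptions.
\begin{itemize}
\item[(A)] $T=T^+-T^-$, where $T^\pm$ are limits of smooth positive plurisubharmonic (or pluriharmonic, or closed) forms that are uniformly bounded in $\mathcal C^1$, $\mathcal C^2$ or $\mathcal C^3$ near $\partial B$.
\item[(B)] There is a strongly admissible map along $B$.
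\item[(C)] $V$ is K\"ahler. For closed $T$, a Hermitian metric with $\ddc\omega^j=0$ in a suitable range of $j$ is enough.
\end{itemize}
The general criteria given in \cite{N21} for (A) and (B) require $X$ itself to be K\"ahler. The numbers are then used in \cite[Theorems 2.18 and 2.21]{N25} to give sufficient conditions for the existence and continuity of intersections of positive closed currents. This leads to two questions.

\smallskip
\noindent{\bf Problem 1.} {\it Which of the assumptions (A), (B), (C) are needed?}

\smallskip
\noindent{\bf Problem 2.} {\it Which decay of the mass of $T_1\otimes\dots\otimes T_m$ near the diagonal forces the intersection of $T_1,\dots,T_m$ to exist?}
\smallskip

We show that (A) and (B) can be dropped, and that (C) can be weakened but not dropped. We also answer Problem 2.

\smallskip
{\bf Notation.} The current $T$ has bidegree $(p,p)$, with $p<k$. We put
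\[
n:=k-l,\qquad q:=k-p,\qquad \lowm:=\max(0,q-n),\qquad \upm:=\min(l,q).
\]
Inequalities between forms refer to the cone of strongly positive forms. A form is \emph{strictly positive} if it lies in the interior of this cone at each point. We denote by $\omega$ a Hermitian metric on $V$ and by $\D$ the unit disc. Pull-backs by projections are often omitted.

\subsection{Lelong numbers and tangent currents}

When $V$ is a point, the theory is due to Lelong for closed currents and to Skoda \cite{Sk} for plurisubharmonic ones. Alessandrini and Bassanelli \cite{AB} defined one Lelong number along a linear subspace. Dinh and Sibony \cite{DS} constructed tangent currents of closed currents when $X$ is K\"ahler and the support of $T$ meets $V$ in a compact set. Vu \cite{Vu} replaced their K\"ahler form by a Hermitian form with $\ddc\omega^j=0$ on $V$ for $j<q$. The plurisubharmonic theory of \cite{N21,N25} is an ingredient in the recent proof of Siu's theorem for pluriharmonic currents \cite{DNN}. We know of no earlier example of a positive plurisubharmonic current without tangent currents along a compact submanifold.

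\subsection{Uniqueness and intersection}

Blel, Demailly and Mouzali \cite{BDM} found two independent criteria for the uniqueness of the tangent current at a point: a Dini condition and a square-root condition. Nguy\^en and Truong \cite{NT} extended both to submanifolds. The intersection criteria of \cite{N25} and of Ahn \cite{Ahn} are of Dini type; see also \cite[Proposition 2.6]{Vu}. Chen, Nguy\^en and Shao \cite[Theorem 1.19]{CNS} show that the weight in the Dini condition cannot be lowered along $\P^l\subset\P^k$.

\subsection{Organization of the article}

Section \ref{S:main} states the results and Section \ref{S:back} collects background. Sections \ref{S:mass} and \ref{S:Lelong} prove the existence theorem. The main point is that the dilates of $T$ always grow at most like a power of $\log|\lambda|$, whereas changing the identification of $X$ with the normal bundle costs a factor $|\lambda|^{-1}$. All errors are therefore summable from the outset, and no regularization is needed. Section \ref{S:non} contains the non-existence results, and Section \ref{S:inter} treats intersections.

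\section{The generalized Lelong numbers and the main results}\label{S:main}

\subsection{The generalized Lelong numbers}

Let $\pi:\E\to V$ be the normal bundle, and let $A_\lambda$ be multiplication by $\lambda\in\C^*$ in its fibers. An \emph{adapted chart} is a holomorphic chart $(z,w)\in\C^n\times\C^l$ of $X$ in which $V=\{z=0\}$. It trivializes $\E$, and so defines a local biholomorphism $\tau_0$ from $X$ to $\E$. A $\mathcal C^1$ diffeomorphism $\tau$ between neighborhoods in $X$ and in $\E$ of an open part of $V$ is \emph{admissible} if, for every adapted chart,
\begin{equation}\label{e:adm}
F_\lambda:=A_\lambda\circ\tau\circ\tau_0^{-1}\circ A_\lambda^{-1}=\mathrm{id}+O(|\lambda|^{-1})
\end{equation}
in $\mathcal C^1$ on compact sets as $\lambda\to\infty$. This restates the expansions in \cite[Definition 3.4]{N25}. Adapted charts are admissible, and admissible maps exist near every compact subset of $V$ \cite[Lemma 4.2]{DS}.

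Put $T_\lambda:=(A_\lambda)_*\tau_*T$. A \emph{tangent current} is a weak limit $T_\infty$ of a sequence $T_{\lambda_i}$ with $\lambda_i\to\infty$. It is \emph{$V$-conic} if it is invariant under all $A_\lambda$.

Let $h=\|\cdot\|$ be a Hermitian metric on $\E$, and put
\[
\varphi:=\|\cdot\|^2,\qquad u:=\log\varphi,\qquad \alpha:=\ddc u,\qquad \beta:=\ddc\varphi .
\]
Let $\Tube(B,r):=\pi^{-1}(B)\cap\{\varphi<r^2\}$. Following \cite{N25}, for a real $(j,j)$-form $\gamma$ on $V$ we define
\begin{align*}
\nu(T,B,\gamma,r)&:=r^{-2(q-j)}\int_{\Tube(B,r)}\tau_*T\wedge\gamma\wedge\beta^{q-j},\\
\kappa^\bullet(T,B,\gamma,r)&:=\int_{\Tube(B,r)\setminus V}\tau_*T\wedge\gamma\wedge\alpha^{q-j},\\
\kappa(T,B,\gamma,r)&:=\lim_{\epsilon\to0}\int_{\Tube(B,r)}\tau_*T\wedge\gamma\wedge\big(\ddc\log(\varphi+\epsilon^2)\big)^{q-j}.
\end{align*}
These quantities depend on $\tau$ and $h$. For a compact set $K\subset V$ in an adapted chart, we also put
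\[
M_j(T,K,r):=r^{-2(q-j)}\int_{|z|<r,\ w\in K}T\wedge(\ddc|w|^2)^j\wedge(\ddc|z|^2)^{q-j}.
\]
This vanishes unless $\lowm\le j\le\upm$.

\begin{definition}
$T$ is \emph{tame} at $x\in V$ if there are an adapted chart, a compact neighborhood $K$ of $x$ in $V$ and $\delta>0$ such that $M_j(T,K,r)=O(r^\delta)$ for all $j>\lowm$.
\end{definition}

This holds if the mass of $T$ on $\{|z|<r,\ w\in K\}$ is $O(r^{2n-2+\delta})$. In particular, it holds if $T$ has $L^s$ coefficients near $x$ for some $s>n$.

\subsection{First main result: existence}

\begin{theorem}\label{T:main}
Let $X$ be any complex manifold and let $B\Subset V$ be open. Let $T$ be a positive plurisubharmonic current near $\overline B$ in $X$ which is tame at every point of $\partial B$. Suppose that there are strictly positive smooth $(j,j)$-forms $\Omega_j$ near $\overline B$ in $V$, for $\lowm\le j<\upm$, such that
\begin{center}
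{\rm(a)} all $\Omega_j$ are closed,\qquad or\qquad {\rm(b)} all $\Omega_j$ are $\ddc$-closed and $T$ is closed.
\end{center}
\begin{enumerate}
\item Over a neighborhood of $\overline B$, the currents $T_\lambda$ have locally bounded mass as $\lambda\to\infty$. The tangent currents do not depend on the admissible map $\tau$. They are positive, plurisubharmonic and $V$-conic, and $\ddc T_\infty\wedge\omega^{\lowm}=0$.
\end{enumerate}
Suppose also that some tangent current gives no mass to $\pi^{-1}(\partial B)$. Let $\lowm\le j\le\upm$, and let $\gamma$ be a smooth real $(j,j)$-form near $\overline B$, closed in case {\rm(a)} and $\ddc$-closed in case {\rm(b)}.
\begin{enumerate}
\setcounter{enumi}{1}
\item The limit $\nu(T,B,\gamma):=\lim_{r\to0}\nu(T,B,\gamma,r)$ exists and is finite. It depends neither on $\tau$ nor on $h$.
\item For small $r$, the integral $\kappa^\bullet(T,B,\gamma,r)$ converges absolutely, and
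\[
\kappa(T,B,\gamma,r)=\nu(T,B,\gamma)+\kappa^\bullet(T,B,\gamma,r).
\]
In particular, $\kappa^\bullet\to0$ and $\kappa\to\nu(T,B,\gamma)$ as $r\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $B=V$ is compact K\"ahler, the theorem applies to every positive plurisubharmonic current, with $\Omega_j=\omega^j$. For $p=1$, a balanced metric is enough.

Under (A), $T$ has bounded coefficients near $\partial B$. It is then tame there, and its tangent currents have bounded coefficients near $\pi^{-1}(\partial B)$. Both boundary conditions thus hold when $\partial B$ is piecewise smooth. So Theorem \ref{T:main} contains \cite[Theorems 2.5 and 2.7]{N25} as regards the existence and invariance of the numbers and the limits of $\kappa^\bullet$ and $\kappa$, with $\kappa$ read as in \cite[Definition 2.2]{N25}.

Two conclusions are also stronger. For plurisubharmonic $T$, conicity is obtained in \cite{N25} for $T_\infty\wedge\omega^{\lowm}$ rather than for $T_\infty$. For $j<\upm$, independence of $h$ is obtained there for closed or pluriharmonic currents on K\"ahler $X$, under compactness assumptions.
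\end{remark}

\subsection{Second main results: the role of the K\"ahler condition}

In the next two theorems, $V$ is identified with $V\times\{0\}$ in a product, $\tau$ is the identity and $h$ is flat. If $\nu(T,V,\gamma,r)\to\infty$ for some smooth $\gamma$, then the mass of $T_\lambda$ on $\Tube(V,1)$ tends to infinity, so $T$ has no tangent current.

\begin{theorem}\label{T:nec}
Let $V$ be a compact connected complex manifold which is not bimeromorphic to a K\"ahler manifold. There is a strongly positive pluriharmonic current $T$ of bidimension $(2,2)$ on $V\times\D$ such that $\nu(T,V,\omega,r)\to\infty$ as $r\to0$. Moreover, $T$ is an increasing limit of smooth positive pluriharmonic forms, so that {\rm(A)} and {\rm(B)} hold.
\end{theorem}

A compact surface is K\"ahler if and only if its first Betti number is even \cite{La}, and this number is a bimeromorphic invariant. Theorems \ref{T:main} and \ref{T:nec} therefore give the following.

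\begin{corollary}
A compact connected complex surface $V$ is K\"ahler if and only if every positive pluriharmonic current, on every complex manifold containing $V$, has a tangent current along $V$.
\end{corollary}

In dimension at least $3$, this property holds for K\"ahler manifolds and fails for manifolds not bimeromorphic to K\"ahler ones. We do not settle the manifolds in between.

For closed currents, case (b) applies to every compact $V$ of dimension at most $2$, thanks to Gauduchon metrics. This fails in dimension $3$.

\begin{theorem}\label{T:closed}
In each of the following situations there is a strongly positive closed current $T$ on $X$ with no tangent current along the compact submanifold $V$.
\begin{enumerate}
\item $V$ is the Hopf threefold $(\C^3\setminus\{0\})/(v\sim2v)$, and $X$ is its product with a ball in $\C^3$.
\item $V$ is an elliptic bundle over $(\P^1)^4$, and $X$ is its product with a ball in $\C^5$. Here there are a \emph{closed} real $(3,3)$-form $\gamma$ on $V$ and $c>0$ with
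\[
\nu(T,V,\gamma,r)=c\log\log r^{-2}.
\]
\item $V$ is an elliptic bundle over $\P^2\times\P^2$, and $X=V\times\P^1$ is compact.
\end{enumerate}
\end{theorem}

Without any hypothesis, the following estimate remains.

\begin{theorem}\label{T:growth}
For every positive plurisubharmonic current $T$ and $\lowm\le j\le\upm$,
\[
M_j(T,K,r)=O\big(|\log r|^{\upm-j}\big).
\]
For all $k,l,p,j$ the exponent is optimal, even for closed currents.
\end{theorem}

The examples proving optimality are local. So some condition at $\partial B$ is needed in Theorem~\ref{T:main}.

\subsection{Third main result: an optimal criterion in intersection theory}

Let $X$ be compact K\"ahler. Let $T_1,\dots,T_m$ be positive closed currents of bidegrees $(p_i,p_i)$, with $p:=\sum p_i\le k$. Let $\T:=T_1\otimes\dots\otimes T_m$, and let $\Delta\subset X^m$ be the diagonal. The horizontal dimension of $\T$ is \emph{minimal} when every tangent current along $\Delta$ has the form $\pi^*S$. If moreover $S$ is unique, the currents are \emph{wedgeable}, and $T_1\curlywedge\dots\curlywedge T_m:=S$; see \cite[Lemma 3.4 and Definition 5.9]{DS}.

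Fix a Hermitian metric on $X^m$, and a Hermitian metric $\widehat\omega$ on its blow-up along $\Delta$. For integers $N\ge0$ put
\[
a_N(\T):=\int_{e^{-N-1}\le\mathrm{dist}(\cdot,\Delta)<e^{-N}}\T\wedge\widehat\omega^{mk-p}.
\]
For a nonnegative sequence $a=(a_N)$ and an integer $N_0\ge0$ define
\[
\Sc_{N_0}(a):=\sum_{N\ge N_0}\ \inf_{M\ge N_0}\Big(\sqrt{a_M}+\sum_{i=\min(M,N)}^{\max(M,N)}a_i\Big).
\]

\begin{theorem}\label{T:wedge}\leavevmode
\begin{enumerate}
\item If $\T$ has minimal horizontal dimension and $\Sc_0(a(\T))<\infty$, then $T_1,\dots,T_m$ are wedgeable.
\item Let $T_{i,\ell}\to T_i$ as $\ell\to\infty$, and put $\T_\ell:=\bigotimes_iT_{i,\ell}$. Suppose that $\T$ and all $\T_\ell$ have minimal horizontal dimension, and that $\sup_\ell\Sc_{N_0}(a(\T_\ell))\to0$ as $N_0\to\infty$. Then all the products exist, and
\[
T_{1,\ell}\curlywedge\dots\curlywedge T_{m,\ell}\longrightarrow T_1\curlywedge\dots\curlywedge T_m .
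\]
\item Let $b$ be a positive summable sequence with $\frac12\le b_{N+1}/b_N\le2$. There are positive closed $(1,1)$-currents $T_1,T_2$ on $\P^1\times\P^1$ such that $\T$ has minimal horizontal dimension and $a_N(\T)\asymp b_N$ for large $N$. If $\Sc_0(b)=\infty$, they can be chosen not wedgeable.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite[Subsection 12.5]{N25}, the hypothesis of \cite[Theorem 2.18]{N25} is minimality together with $\sum Na_N<\infty$, and that of \cite[Theorem 2.21]{N25} is its uniform version. Letting $M\to\infty$ in the infimum recovers these conditions. Taking $M=N$ recovers the square-root condition $\sum\sqrt{a_N}<\infty$.

Both conditions fail for $b_N=\sum_{j\ge1}j^{-2}2^{-|N-2^j|}$, and yet $\Sc_0(b)<\infty$. Indeed, let $2^j\le N\le2^{j+1}$, and let $d_N$ be the distance from $N$ to the nearer endpoint. Then $b_N\lesssim j^{-2}2^{-d_N}$. With $M=3\cdot2^{j-1}$, the $N$-th term of $\Sc_0(b)$ is $O(j^{-2}2^{-d_N}+2^{-2^{j-2}})$.
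\end{remark}

\section{Background}\label{S:back}

\subsection{Three lemmas on positive currents}

\begin{lemma}\label{L:coef}
Let $S$ be a positive current of bidimension $(q,q)$ in coordinates split as $(z,w)$. Put $S_{[j]}:=S\wedge(\ddc|w|^2)^j\wedge(\ddc|z|^2)^{q-j}$. Let $\Phi$ be a monomial of degree $2q$ in the differentials of the coordinates, with exactly $e$ factors $dw_i$ or $d\bar w_i$. Then
\[
|S\wedge\Phi|\le C\sum_j\varrho^{2j-e}S_{[j]}\qquad\text{for all }\varrho>0,
\]
where $C$ depends only on the dimension.
\end{lemma}

\begin{proof}
The coefficients of a positive current are dominated by its trace measure \cite[III.1.14]{De}. Apply this in the coordinates $(z,\varrho w)$.
\end{proof}

\begin{lemma}\label{L:fiber}
Let $\eta$ be a Hermitian metric on a holomorphic fiber bundle over $V$ with fibers of dimension $e$. Locally, $\eta^b\lesssim\omega^i\wedge\eta^{b-i}$ for $0\le i\le\max(0,b-e)$.
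\end{lemma}

\begin{proof}
Locally $\eta\asymp\omega+\eta'$ with $\eta'\ge0$ and $\eta'^{\,e+1}=0$. Expand $(\omega+\eta')^b$.
\end{proof}

The next lemma is a Chern--Levine--Nirenberg inequality, proved by the usual gluing argument.

\begin{lemma}\label{L:CLN}
Let $K\Subset D\Subset\C^k$. If $S$ is a positive plurisubharmonic current of bidimension $(s,s)$, $s\ge1$, and $v$ is a smooth plurisubharmonic function on $D$, then
\[
\|S\wedge\ddc v\|_K\le C_{K,D}\,\sup_D|v|\;\|S\|_D .
\]
\end{lemma}

\begin{proof}
We may assume that $D=\{|x|<1\}$, $K=\{|x|\le\frac12\}$ and $-2\le v\le-1$. Put $\psi:=4(|x|^2-1)$, and let $\tilde v$ be a regularized maximum of $v$ and $\psi$. Then $\tilde v=v$ near $K$. The function $\tilde v-\psi$ takes values in $[0,4]$ and is supported in a fixed compact set $K'\subset D$. With $\eta:=(\ddc|x|^2)^{s-1}$, we get
\[
\int_KS\wedge\ddc v\wedge\eta\le\int_DS\wedge\ddc\psi\wedge\eta+4\int_{K'}\ddc S\wedge\eta .
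\]
Let $\xi\ge0$ be a cut-off function equal to $1$ on $K'$. Since $\ddc S$ is positive, the last integral is at most $\langle S,\ddc\xi\wedge\eta\rangle\le C\|S\|_D$.
\end{proof}

\subsection{Results used without proof}

\begin{itemize}
\item (Lelong--Jensen; \cite{Sk}, or \cite[Theorem 4.4]{N25} with $l=0$.) If $S$ is positive plurisubharmonic of bidimension $(s,s)$ near $\{|z|\le\rho\}$, then
\begin{equation}\label{e:LJ}
\int_{|z|<\rho}S\wedge\big(\ddc\log(|z|^2+r^2)\big)^s\le(\rho^2+r^2)^{-s}\int_{|z|<\rho}S\wedge(\ddc|z|^2)^s .
\end{equation}
\item (Skoda \cite{Sk}.) If a positive closed current defined outside an analytic set has locally finite mass near that set, its extension by zero is closed.
\item (Gauduchon \cite{Ga}.) A compact complex manifold of dimension $l$ has a Hermitian metric with $\ddc\omega^{l-1}=0$.
\item (Demailly--P\u aun \cite[Theorem 0.7]{DP}.) A compact complex manifold carrying a closed $(1,1)$-current that dominates a Hermitian metric is bimeromorphic to a K\"ahler manifold.
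\end{itemize}

\section{Admissible estimates and finiteness of the mass indicators}\label{S:mass}

\subsection{The a priori estimate}

\begin{proof}[Proof of Theorem \ref{T:growth}]
Let $v:=\log(|z|^2+r^2)$. Then $\sup|v|=O(|\log r|)$ and
\begin{equation}\label{e:v}
\frac{r^2\,\ddc|z|^2}{(|z|^2+r^2)^2}\le\ddc v\le\frac{\ddc|z|^2}{|z|^2+r^2}.
\end{equation}
So $M_j(T,K,r)$ is bounded by a constant times the mass of $T\wedge(\ddc v)^{q-j}$ on a fixed compact set. All the currents $T\wedge(\ddc v)^i$ are positive and plurisubharmonic. Applying Lemma \ref{L:CLN} $q-j$ times gives
\begin{equation}\label{e:crude}
M_j(T,K,r)=O(|\log r|^{q-j}).
\end{equation}
This is the assertion when $q\le l$.

Let $q>l$. It suffices to bound the local mass of $T\wedge(\ddc v)^{q-l}$ independently of $r$, and then to apply Lemma \ref{L:CLN} $l-j$ times. We test this current against $(\ddc|w|^2)^{l-i}\wedge(\ddc|z|^2)^i$. For $i\ge1$, \eqref{e:v} bounds the result by $C\sum_\rho\rho^{2i}M_{l-i}(T,K',\rho)$, where $\rho$ runs over small dyadic radii and $K'$ is compact. This sum is finite by \eqref{e:crude}. For $i=0$, let $\xi(w)\ge0$ be a cut-off function. The form $\xi\,(\ddc|w|^2)^l$ is closed, so $z_*(T\wedge\xi\,(\ddc|w|^2)^l)$ is positive and plurisubharmonic. Now \eqref{e:LJ} gives the bound.

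For optimality we use a function of Kiselman \cite{Ki}. Let $0<\delta<1$ and $t:=-\log|z|$. The function $(|w|^2-1)t^\delta$ is plurisubharmonic on $\{|z|<1,\ |w|^2<1-\delta\}\subset\C^2$. Indeed, in the variables $(\log z,w)$, its complex Hessian has $w\bar w$-entry $t^\delta$ and determinant $\frac14\delta t^{2\delta-2}(1-\delta-|w|^2)$. Let $T$ be the tensor product of $\upm-j$ copies of its $\ddc$ with the current of integration on
\[
\C^{q-\upm}\times\C^j\subset\C_z^{n-\upm+j}\times\C_w^{l-\upm+j}.
\]
Then $M_j(T,K,r)\gtrsim|\log r|^{\delta(\upm-j)}$ when $K$ is a neighborhood of $0$.
\end{proof}

\subsection{Admissible estimates}

From here to the end of Section \ref{S:Lelong} we are in the setting of Theorem \ref{T:main}. Choose an open set $V_0$ with $\overline B\subset V_0\Subset V$ such that all data are defined near $\overline{V_0}$ and $T$ is tame on $V_0\setminus B$. Let $W\subset V_0$ be the open set of tame points.

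Cover $\overline{V_0}$ by finitely many adapted charts $\tau_\ell$, and take a subordinate partition of unity $(\theta_\ell)$ on $V$. As in \cite{N21}, put
\[
T^\#:=\sum_\ell\theta_\ell\,(\tau_\ell)_*T,\qquad R^\#:=\sum_\ell\theta_\ell\,(\tau_\ell)_*\ddc T .
\]
These are positive currents near the zero section of $\E$. After multiplying $h$ by a constant, we may assume that they are defined near $\{u\le0\}$ over $\overline{V_0}$. We write $T^\#_\lambda$ and $R^\#_\lambda$ for their images under $A_\lambda$.

\begin{lemma}\label{L:adm}
On each test form on $\E|_{V_0}$, the currents
\[
T_\lambda-T^\#_\lambda,\qquad \ddc T^\#_\lambda-R^\#_\lambda,\qquad\text{and, if $dT=0$,}\quad dT^\#_\lambda
\]
take values that are $O(|\lambda|^{-1/2})$. Moreover, let $\eta$ be a smooth form of degree $>2\lowm$ with compact support in $W$, and let $\Phi$ be a test form. Then $\langle T^\#_\lambda,\eta\wedge\Phi\rangle=O(|\lambda|^{-\delta})$ for some $\delta>0$.
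\end{lemma}

\begin{proof}
We compare admissible maps as in \cite{DS,KV}, now using the a priori estimate. By a partition of unity, we may work over one adapted chart $\tau_0$. Put $S_\lambda:=(A_\lambda)_*(\tau_0)_*T$. By \eqref{e:crude}, its mass on compact sets is $O(\log^q|\lambda|)$. We have $T_\lambda=(F_\lambda)_*S_\lambda$, and $F_\lambda^*\Phi-\Phi=O(|\lambda|^{-1})$ uniformly by \eqref{e:adm}. Hence $\langle T_\lambda-S_\lambda,\Phi\rangle=O(|\lambda|^{-1/2})$.

Applying this to the maps $\tau_\ell$ and the forms $\theta_\ell\Phi$ gives the same estimate for $T^\#_\lambda-S_\lambda$. Applying it to the positive closed current $\ddc T$ gives the estimate for $R^\#_\lambda-\ddc S_\lambda$. Since $dS_\lambda=0$ when $dT=0$, the first assertion follows.

For the second one, take a chart in which $T$ is tame, with exponent $\delta_0$. Every monomial of $\eta\wedge\Phi$ has at least $2\lowm+1$ factors $dw_i$ or $d\bar w_i$. For $\varrho\ge1$, Lemma \ref{L:coef} gives
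\[
|\langle S_\lambda,\eta\wedge\Phi\rangle|\lesssim\varrho^{-1}\log^q|\lambda|+\varrho^{2l}|\lambda|^{-\delta_0}.
\]
Choose $\varrho=|\lambda|^{\delta_0/(2l+1)}$.
\end{proof}

Let $\gamma$ be a smooth real $(j,j)$-form with compact support in $V_0$, where $j\ge\lowm$. We call it \emph{allowed} if $d\gamma$ is supported in $W$ in case (a), and if $\ddc\gamma$ is supported in $W$ in case (b).

\begin{lemma}\label{L:Stokes}
Let $\gamma$ be allowed, with $j<q$. Let $\Psi$ be a smooth $(q-j-1,q-j-1)$-form on $\E|_{V_0}$ whose support is proper over $V_0$. Then, for some $\delta>0$,
\[
\langle T^\#_\lambda,\gamma\wedge\ddc\Psi\rangle=\langle R^\#_\lambda,\gamma\wedge\Psi\rangle+O(|\lambda|^{-\delta}).
\]
\end{lemma}

\begin{proof}
In case (a), every term of $\ddc(\gamma\wedge\Psi)-\gamma\wedge\ddc\Psi$ contains $\partial\gamma$, $\bar\partial\gamma$ or $\ddc\gamma$. In case (b), $R^\#=0$, and $\gamma\wedge\ddc\Psi-\ddc\gamma\wedge\Psi$ is the $(q,q)$-component of $d(\gamma\wedge d^c\Psi-d^c\gamma\wedge\Psi)$. In both cases Lemma \ref{L:adm} gives the result.
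\end{proof}

\subsection{Mass indicators}

Multiply $\omega$ by a large constant, so that $\hat\alpha:=\alpha+\omega$ is the pull-back of a Hermitian metric on $\P(\E)$ over $\overline{V_0}$. Fix a smooth convex function $\chi$ with $\chi(t)=t$ for $t\ge0$ and $\chi'(t)=e^t$ for $t\le-1$. For integers $N\ge0$ put
\[
\lambda_N:=e^{N/2},\qquad v_N:=\chi(u+N)-N,\qquad \Theta_N:=\ddc v_N,\qquad \hat\Theta_N:=\Theta_N+\omega .
\]
The functions $v_N$ are smooth on $\E$, decrease with $N$, and equal $u$ on $\{u\ge-N\}$. With the derivatives of $\chi$ taken at $u+N$, we have
\[
\hat\Theta_N=\chi'\hat\alpha+(1-\chi')\omega+\chi''\,du\wedge d^cu\ge0 .
\]
Near $V$, the form $\hat\Theta_0=\beta+\omega$ is positive definite and $v_0-v_1>0$.

Let $\gamma$ be an allowed $(j,j)$-form, with $a:=q-j\ge1$. Define
\[
I_N(\gamma):=\int_{u<0}T^\#\wedge\gamma\wedge\Theta_N^a,\qquad
\Psi_N:=(v_N-v_{N+1})\sum_{i=0}^{a-1}\Theta_N^i\wedge\Theta_{N+1}^{a-1-i}.
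\]
Then $\Psi_N=A_{\lambda_N}^*\Psi_0$ vanishes on $\{u\ge-N\}$, and $\ddc\Psi_N=\Theta_N^a-\Theta_{N+1}^a$. Lemma \ref{L:Stokes}, applied to the single form $\Psi_0$, gives
\begin{equation}\label{e:step}
I_N(\gamma)-I_{N+1}(\gamma)=\int R^\#\wedge\gamma\wedge\Psi_N+O(e^{-\delta N})
\end{equation}
for some $\delta>0$.

Fix a cut-off function $\xi\ge0$ on $V_0$ that equals $1$ on an open neighborhood $V_1$ of $\overline B$. Our mass indicators are
\begin{align*}
P_j&:=\sup_N\int_{u<0}\xi\,T^\#\wedge\omega^j\wedge\hat\Theta_N^{q-j},\\
Q_j&:=\sum_{N\ge0}\int\xi\,(v_N-v_{N+1})\,R^\#\wedge\omega^j\wedge(\hat\Theta_N+\hat\Theta_{N+1})^{q-j-1}\quad(j<q),\qquad Q_q:=0 .
\end{align*}

\begin{proposition}\label{P:finite}
$P_j$ and $Q_j$ are finite for $\lowm\le j\le q$.
\end{proposition}

\begin{proof}
We use descending induction on $j$. The cases $j=q$ and $j>l$ are trivial. In the other cases we have a form $\Omega_j$, provided we set $\Omega_l:=\omega^l$. The form $\gamma:=\xi\Omega_j$ is allowed and comparable to $\xi\omega^j$.

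Substitute $\Theta_N=\hat\Theta_N-\omega$ in $I_N(\gamma)$ and in $\Psi_N$, and expand. The terms with an extra factor $\omega$ are controlled by the $P_i$ and $Q_i$ with $i>j$. So there are $c,C>0$ such that, for every $M$,
\begin{align*}
I_M(\gamma)&\ge c\int_{u<0}\xi\,T^\#\wedge\omega^j\wedge\hat\Theta_M^{a}-C,\\
\sum_{N<M}\int R^\#\wedge\gamma\wedge\Psi_N&\ge c\sum_{N<M}\int\xi\,(v_N-v_{N+1})\,R^\#\wedge\omega^j\wedge(\hat\Theta_N+\hat\Theta_{N+1})^{a-1}-C .
\end{align*}
By \eqref{e:step}, the sum of the two left-hand sides is $I_0(\gamma)+O(1)$. The integrals on the right are nonnegative, so $P_j$ and $Q_j$ are finite.
\end{proof}

\begin{corollary}\label{C:finite}\leavevmode
\begin{enumerate}
\item The currents $T^\#_\lambda$ have locally bounded mass on $\E|_{V_1}$ as $\lambda\to\infty$.
\item $\int_{0<\varphi<1}\xi\,T^\#\wedge\hat\alpha^q<\infty$.
\item $R^\#_\lambda\wedge\omega^{\lowm}\to0$ on $\E|_{V_1}$.
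\item $I_N(\gamma)$ converges for every allowed $\gamma$ supported in $V_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{L:fiber}, $P_\lowm$ bounds the mass of $T^\#_{\lambda_N}$ on a fixed tube over $V_1$. The $N$-th term of the convergent series $Q_\lowm$ bounds the mass of $R^\#_{\lambda_N}\wedge\omega^\lowm$ on such a tube. Every compact set is mapped into this tube by a fixed dilation, and $\lambda_{N+1}/\lambda_N$ is constant. This gives (1) and (3).

Since $\hat\Theta_N=\hat\alpha$ on $\{u\ge-N\}$, assertion (2) follows from $P_\lowm<\infty$ and Lemma \ref{L:fiber} applied to $\P(\E)$. Finally, the right-hand sides of \eqref{e:step} form an absolutely convergent series because the $Q_i$ are finite. This is (4).
\end{proof}

\section{Tangent currents and the generalized Lelong numbers}\label{S:Lelong}

\subsection{Tangent currents}

\begin{proof}[Proof of assertion (1) of Theorem \ref{T:main}]
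The currents $S_\lambda$ in the proof of Lemma \ref{L:adm} are positive, and $S_\lambda-T^\#_\lambda\to0$. By Corollary \ref{C:finite}\,(1), they have locally bounded mass over $V_1$, and hence so do the $T_\lambda=(F_\lambda)_*S_\lambda$. By Lemma \ref{L:adm}, $T_{\lambda_i}\to T_\infty$ if and only if $T^\#_{\lambda_i}\to T_\infty$, and the latter condition does not involve $\tau$. So $T_\infty$ is positive. The current $\ddc T_\infty=\lim R^\#_{\lambda_i}$ is positive too, and $\ddc T_\infty\wedge\omega^\lowm=0$ by Corollary \ref{C:finite}\,(3).

It remains to prove conicity. Outside $V$ we have
\begin{equation}\label{e:vanish}
T_\infty\wedge\hat\alpha^q=0,\qquad \ddc T_\infty\wedge\hat\alpha^{q-1}=0 .
\end{equation}
The first identity follows from Corollary \ref{C:finite}\,(2), because $\hat\alpha$ is invariant under dilations. The second follows from $\ddc T_\infty\wedge\omega^\lowm=0$ and Lemma \ref{L:fiber}.

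Take local coordinates $(\zeta,x)$ on $\E\setminus V$, where $x$ are coordinates on $\P(\E)$ and $\zeta\in\C^*$. Apply Lemma \ref{L:coef} with $(z,w)=(\zeta,x)$ and $\varrho\to\infty$. By the first identity in \eqref{e:vanish}, $T_\infty$ annihilates every monomial that does not contain $d\zeta\wedge d\bar\zeta$. Let $\phi(x)$ be a strongly positive test form of bidegree $(q-1,q-1)$. By the second identity, $\zeta_*(T_\infty\wedge\phi)$ is a nonnegative harmonic function on $\C^*$, and so it is constant. Therefore, outside $V$, $T_\infty$ is the pull-back of a positive current $\T_\infty$ on $\P(\E)$.

All dilates of $T_\infty$ are tangent currents and obey the same mass bounds. So $M_j(T_\infty,K,r)$ is bounded, and $(T_\infty)_{[j]}$ has no mass on $V$ for $j<q$. By Lemma \ref{L:coef} with $\varrho\to0$,
\begin{equation}\label{e:onV}
\mathbf 1_VT_\infty\ \text{annihilates every monomial containing some $dz_i$ or $d\bar z_i$.}
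\end{equation}
Hence $\mathbf 1_VT_\infty$ is also invariant under dilations.
\end{proof}

By \eqref{e:crude}, property \eqref{e:onV} holds for $\mathbf 1_VT$ as well.

Let $T_{\lambda_i}\to T_\infty$. Since the $S_\lambda$ are positive, $\limsup\|T_{\lambda_i}\|_K\le C\|T_\infty\|_K$ for compact sets $K$, with $C$ locally uniform. Consequently, integrals of continuous forms against $T_{\lambda_i}$ converge over every relatively compact Borel set whose boundary carries no mass of $T_\infty$. The same is true for $T^\#_{\lambda_i}$. The level sets $\{\varphi=c\}$, $c>0$, carry no such mass.

\subsection{A basic formula}

Let $\lowm\le j\le\upm$ and $a=q-j\ge1$. For a bounded Borel $(j,j)$-form $\gamma$ with compact support in $V_1$, put
\[
L(\gamma):=2\int_{\P(\E)}\T_\infty\wedge\gamma\wedge\alpha^{a-1}.
\]
Suppose that $f(u)$ is a smooth function of $\varphi\ge0$. Outside $V$,
\begin{equation}\label{e:expand}
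(\ddc f(u))^a=f'(u)^a\,\alpha^a+(f'^{\,a})'(u)\,du\wedge d^cu\wedge\alpha^{a-1}.
\end{equation}
At points of $V$, $\ddc f(u)$ is a combination of the $dz_i\wedge d\bar z_{i'}$. On each fiber $\C^*$ we have $\int g(u)\,du\wedge d^cu=2\int g(t)\,dt$. So \eqref{e:vanish} and \eqref{e:onV} give
\begin{equation}\label{e:basic}
\int_{u<0}T_\infty\wedge\gamma\wedge(\ddc f(u))^a=f'(0)^aL(\gamma).
\end{equation}

\begin{lemma}\label{L:indep}
If $\gamma$ is allowed and supported in $V_1$, then $L(\gamma)$ depends neither on $T_\infty$ nor on $h$. The same holds for bounded Borel forms with compact support in $W\cap V_1$.
\end{lemma}

\begin{proof}
As $T_\infty$ is conic, it is the limit of a subsequence of $T^\#_{\lambda_N}$. We have
\[
I_N(\gamma)=\int_{u<0}T^\#_{\lambda_N}\wedge\gamma\wedge\Theta_0^a+\int_{-N\le u<0}T^\#\wedge\gamma\wedge\alpha^a .
\]
By \eqref{e:basic} with $f=\chi$ and by Corollary \ref{C:finite}\,(2) and (4),
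\[
L(\gamma)=\lim_{N\to\infty}I_N(\gamma)-\int_{0<\varphi<1}T^\#\wedge\gamma\wedge\alpha^a .
\]
The right-hand side does not involve $T_\infty$.

By Lemma \ref{L:Stokes} and Corollary \ref{C:finite}\,(3), $T_\infty\wedge\gamma$ is $\ddc$-closed. Hence so is the compactly supported current $\T_\infty\wedge\gamma$. Changing $h$ adds a $\ddc$-exact form on $\P(\E)$ to $\alpha^{a-1}$, and this leaves $L(\gamma)$ unchanged.

Finally, every real test form on $W\cap V_1$ is allowed, and $L$ is a current of order $0$. This gives the last assertion.
\end{proof}

Over $W$ we have $T_\infty\wedge\omega^{\lowm+1}=0$, by Lemma \ref{L:adm}. Apply Lemma \ref{L:fiber} to $\beta+C\omega$ with $C$ large, and \eqref{e:basic} to $f=\exp$. They show that the mass of $T_\infty$ on $\Tube(\partial B,1)$ is comparable to $L(\mathbf 1_{\partial B}\,\omega^\lowm)$. So if one tangent current gives no mass to $\pi^{-1}(\partial B)$, then none does.

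\subsection{End of the proof of Theorem \ref{T:main}}

Suppose first that $j=q$. Then $\tau_*T\wedge\gamma$ is a measure, and $\nu(T,B,\gamma)$ is its value on $B$. By \eqref{e:onV} for $T$, this value does not depend on $\tau$. Assertions (2) and (3) follow. From now on $a=q-j\ge1$.

\begin{proof}[Proof of assertion (2)]
Let $\xi_1$ be a cut-off function with compact support in $B$, equal to $1$ near the compact set $\overline B\setminus W$. The form $\xi_1\gamma$ is allowed, and $(\mathbf 1_B-\xi_1)\gamma$ has compact support in $W\cap V_1$. By Lemma \ref{L:indep}, $L(\mathbf 1_B\gamma)$ depends neither on $T_\infty$ nor on $h$. Now
\[
\nu(T,B,\gamma,r)=\int_{\Tube(B,1)}T_{1/r}\wedge\gamma\wedge\beta^a .
\]
Every sequence of radii tending to $0$ has a subsequence along which $T_{1/r}$ converges. By \eqref{e:basic} with $f=\exp$, the integral then tends to $L(\mathbf 1_B\gamma)$. Thus $\nu(T,B,\gamma)=L(\mathbf 1_B\gamma)$.
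\end{proof}

\begin{proof}[Proof of assertion (3)]
The form $\Phi:=\gamma\wedge\alpha^a$ is invariant under dilations, and $\pm\Phi\lesssim\hat\alpha^q$. In each chart, $T_\lambda=(F_\lambda)_*S_\lambda$, and $F_\lambda^*\Phi=\Phi+O(|\lambda|^{-1})$ on compact sets disjoint from $V$. Arguing as in Lemma \ref{L:adm}, we find that the total variation of $\tau_*T\wedge\Phi$ on $\pi^{-1}(B)\cap\{-N-1\le u<-N\}$ is at most
\[
C\,\langle T^\#_{\lambda_N},\xi_2\,\hat\alpha^q\rangle+O(\lambda_N^{-1/2}).
\]
Here $\xi_2\ge0$ is a fixed cut-off function on $\E|_{V_1}\setminus V$. These bounds are summable by Corollary \ref{C:finite}\,(2). So $\kappa^\bullet$ converges absolutely.

Let $f(t):=\log(1+e^t)$. By \eqref{e:expand}, and by \eqref{e:onV} for $T$, the integral in the definition of $\kappa$ equals
\begin{multline*}
\int_{\Tube(B,r)\setminus V}\Big(\frac{\varphi}{\varphi+\epsilon^2}\Big)^a\tau_*T\wedge\Phi\\
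+\int_{\Tube(B,r/\epsilon)\setminus V}(f'^{\,a})'(u)\;T_{1/\epsilon}\wedge\gamma\wedge du\wedge d^cu\wedge\alpha^{a-1}.
\end{multline*}
The first term tends to $\kappa^\bullet(T,B,\gamma,r)$ by dominated convergence. In the second term, $(f'^{\,a})'(u)=O(e^{-|u|})$. By assertion (1), the measure that this weight multiplies has uniformly bounded variation on the shells $\{N\le u<N+1\}$, $N\in\mathbb Z$, of the domain. So we may pass to the limit along any sequence with $T_{1/\epsilon}\to T_\infty$. The limit is $L(\mathbf 1_B\gamma)\int_{\mathbb R}(f'^{\,a})'=\nu(T,B,\gamma)$.
\end{proof}

\section{Currents without tangent currents}\label{S:non}

\subsection{Pluriharmonic currents}

We prove Theorem \ref{T:nec}. Here $l\ge2$. Choose $\omega$ so that $\Gamma:=\omega^{l-1}$ is $\ddc$-closed. We write $(\cdot)^\sharp$ for the component of bidegree $(l-1,l-1)$. The first step is a Hahn--Banach argument in the manner of \cite{HL,La}.

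\begin{lemma}\label{L:HB}
For every $i\ge1$ there is a smooth real $(2l-3)$-form $\eta_i$ on $V$ such that $\sigma_i:=(d\eta_i)^\sharp$ satisfies $\sigma_i\ge-2^{-i}\Gamma$ and $\int_V\sigma_i\wedge\omega=1$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the space of the forms $(d\eta)^\sharp$, with $\eta$ smooth and real. It suffices to show that
\[
M:=\sup\Big\{\int_V\sigma\wedge\omega:\ \sigma\in\mathcal E,\ \sigma\ge-\Gamma\Big\}
\]
is infinite. Suppose not. On $\mathcal E$, the functional $\sigma\mapsto\int\sigma\wedge\omega$ is then bounded above by the sublinear functional $M\inf\{t>0:\sigma\ge-t\Gamma\}$. Extend it, with the same bound, to a functional $\Lambda$ on all smooth real $(l-1,l-1)$-forms. Then $\Lambda\le0$ on positive forms, so $-\Lambda$ is a positive $(1,1)$-current. The current $\omega-\Lambda\ge\omega$ vanishes on $\mathcal E$, so it is closed. By the theorem of Demailly and P\u aun, this contradicts the hypothesis on $V$.
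\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nec}]
Let $g:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $A\ge1$ and $z\in\D$, with $t:=-\log|z|$, put
\[
G:=g(A^{-1}\log t),\qquad \mu:=dG\wedge d^cG,\qquad H(z):=\int\log|z-\zeta|\,d\mu(\zeta).
\]
These are smooth on $\D$. We have $\ddc H=\mu$ and $G=1$ near $0$, and the support of $G$ shrinks to $\{0\}$ as $A\to\infty$. Since $\mu$ is radial, both $\mu(\D)$ and $\sup_\D|H|$ are at most
\begin{equation}\label{e:small}
\int t\,d\mu=\int_0^\infty g'(A^{-1}\log t)^2\,\frac{dt}{A^2t}=O(A^{-1}).
\end{equation}
On $V\times\D$ consider the smooth form
\[
U_i:=3\cdot2^{-i}\Gamma+\big(d(G\eta_i)\big)^\sharp+C_i\big(\mu\wedge\omega^{l-2}-H\,\ddc\omega^{l-2}\big).
\]
Each of its three terms is $\ddc$-closed. We regroup it as
\[
\big[2^{-i}\Gamma+G\sigma_i\big]+\big[2^{-i}\Gamma+(dG\wedge\eta_i)^\sharp+C_i\,\mu\wedge\omega^{l-2}\big]+\big[2^{-i}\Gamma-C_iH\,\ddc\omega^{l-2}\big].
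\]
The first bracket is strongly positive, because positive $(l-1,l-1)$-forms on $V$ are. At each point, the second bracket is obtained by the substitution $d\zeta=\sqrt{C_i}\,\partial G$ from a form
\[
2^{-i}\omega^{l-1}+\ddc|\zeta|^2\wedge\omega^{l-2}+O(C_i^{-1/2})
\]
on $V\times\C$ that does not depend on $G$. The main term is strictly positive. So we can fix $C_i$ such that the second bracket is strongly positive for every $A$.

By \eqref{e:small}, we can then choose $A=A_i$ so large that, with $G_i:=G$,
\[
\pm C_iH\,\ddc\omega^{l-2}\le2^{-i}\Gamma,\qquad C_i\,\mu(\D)\le2^{-i},\qquad \int_\D G_i\,\ddc|z|^2\le2^{-i}.
\]
Now $U_i$ is strongly positive. Moreover,
\[
\int_{V\times\D}U_i\wedge\omega^2=C_i\,\mu(\D)\int_V\omega^l,\qquad
0\le\int_{V\times\{z\}}U_i\wedge\omega-G_i(z)\le4\cdot2^{-i}\int_V\omega^l .
\]
Hence $U_i$ has mass $O(2^{-i})$, and $T:=\sum_iU_i$ is a strongly positive pluriharmonic current. Since each $G_i$ equals $1$ near $0$,
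\[
\nu(T,V,\omega,r)\ge r^{-2}\int_{|z|<r}\sum_iG_i\;\ddc|z|^2\longrightarrow\infty\qquad\text{as }r\to0 .\qedhere
\]
\end{proof}

\subsection{Closed currents}

Let $\mathcal L$ be a Hermitian line bundle on a projective manifold $Y$. Let $V$ be the quotient of $\mathcal L$ minus its zero section by $v\sim2v$. With $s:=\log\|v\|^2$, the forms $ds$ and $d^cs$ descend to $V$, and $\theta:=\ddc s$ comes from $Y$. On $\C^n\setminus\{0\}$ we have $u=\log|z|^2$ and $\alpha^n=0$. Put
\[
e_{ss}:=ds\wedge d^cs,\qquad e_{su}:=ds\wedge d^cu+du\wedge d^cs,\qquad e_{uu}:=du\wedge d^cu .
\]
For real $c$, the $(1,1)$-form $e_{ss}+c\,e_{su}+c^2e_{uu}$ is positive. In the rest of this subsection we omit wedge signs.

Let $g_0,\dots,g_4$ be closed forms of even degree on $Y\times\P^{n-1}$, depending on the parameter $u$. A prime denotes $d/du$. For
\[
T=g_0+g_1e_{ss}+g_2e_{su}+g_3e_{uu}+g_4e_{ss}e_{uu},
\]
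a direct computation gives
\begin{equation}\label{e:dT}
dT=(g_0'-g_2\theta-g_3\alpha)\,du-(g_1\theta+g_2\alpha)\,ds+(g_1'-g_4\alpha)\,du\,e_{ss}-(g_2'+g_4\theta)\,ds\,e_{uu}.
\end{equation}

\begin{proof}[Proof of assertions (1) and (2) of Theorem \ref{T:closed}]
Suppose that $\theta$ is K\"ahler, that $\dim Y=q\ge2$ and that $n=q+1$. Let $\Xi$ be a closed $(2,2)$-form on $Y$ with $0\le\Xi\le\theta^2$. We work on the ball where $t:=-u>1$. Put $F_0:=2/t$ and $F_i:=t^{(i-q)/q}$ for $1\le i\le q$. Define
\begin{multline*}
T:=(\log t)\,\Xi\,\alpha^q+t^{-1}(\theta^2-\Xi)\,\alpha^{q-1}e_{uu}\\
+\sum_{i=1}^q\theta^i\alpha^{q+1-i}\Big(F_i\,e_{ss}-F_{i-1}\,e_{su}+\frac{F_{i-1}^2}{F_i}\,e_{uu}\Big)
+\sum_{i=0}^qF_i'\,\theta^i\alpha^{q-i}e_{ss}e_{uu}.
\end{multline*}
This form has bidimension $(q,q)$. Since $F_i'\ge0$, every term is strongly positive.

Let $F:=\sum_{i=0}^qF_i\theta^i\alpha^{q-i}$. As $\theta^{q+1}=\alpha^{q+1}=0$, we have $g_1=F\alpha$, $g_2=-F\theta$ and $g_4=F'$. So the last three terms of \eqref{e:dT} vanish. The difference $F_{i-1}^2/F_i-F_{i-2}$ equals $-1/t$ for $i=2$, and $0$ for $i\ge3$. Therefore
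\[
g_2\theta+g_3\alpha=-t^{-1}\theta^2\alpha^q+t^{-1}(\theta^2-\Xi)\alpha^q=g_0',
\]
and $T$ is closed on $\{z\neq0\}$.

The terms containing $\alpha^qe_{uu}$ have the coefficients $F_0^2/F_1=4t^{-1-1/q}$ and $F_0'=2t^{-2}$, which are integrable in $t$. All other terms are $O(|z|^{-2q-1})$, which is locally integrable on $\C^{q+1}$. So $T$ has finite mass, and its extension by zero across $V$ is closed.

For (1), take $Y=\P^2$, $\mathcal L=\mathcal O(-1)$ and $\Xi=\theta^2$. The first term of $T$ alone gives $\nu(T,V,\omega,r)\gtrsim\log\log r^{-2}$.

For (2), take $Y=(\P^1)^4$ and $\mathcal L=\mathcal O(-1,-1,-1,-1)$. Then $\theta=x_1+\dots+x_4$, where the $x_i$ are Fubini--Study forms on the factors. Put
\[
\Xi:=x_1x_3,\qquad \gamma:=(x_1-x_2)(x_3-x_4)\,e_{ss}.
\]
Since $(x_1-x_2)(x_3-x_4)\theta=0$, the form $\gamma$ is closed and $\gamma\theta=0$. Using $\beta=e^u(\alpha+e_{uu})$, we obtain
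\[
T\,\gamma\,\beta=e^u(\log t-t^{-1})\;x_1x_2x_3x_4\,e_{ss}\,\alpha^4e_{uu}.
\]
As $e^u(\log t-t^{-1})=(e^u\log t)'$, integration over $\{u<\log r^2\}$ gives $\nu(T,V,\gamma,r)=c\log\log r^{-2}$ with $c>0$.
\end{proof}

\begin{proof}[Proof of assertion (3) of Theorem \ref{T:closed}]
Take $Y=\P^2\times\P^2$ and $\mathcal L=\mathcal O(-1,1)$. Then $\theta=x-y$, where $x$ and $y$ are Fubini--Study forms on the factors. Take $n=1$, so that $\alpha=0$, and let $G:=(1+u^2)^{1/8}$. Write $G''=G''_+-G''_-$ for the decomposition into positive and negative parts. On $V\times\C^*$ put
\[
T:=G\,x^2y^2+x^2y\,e_{ss}+xy^2\big(e_{ss}+G'e_{su}+G'^{\,2}e_{uu}\big)+\big(G''_-\,y^2+G''_+\,(x^2+xy)\big)e_{ss}e_{uu}.
\]
This form is strongly positive. It is closed by \eqref{e:dT}, because
\[
xy^2\theta=x^2y^2=-x^2y\,\theta,\qquad y^2\theta=xy^2=-(x^2+xy)\theta .
\]
The functions $G'^{\,2}$ and $G''$ are integrable on $\mathbb R$, so $T$ has finite mass in $V\times\P^1$. Its extension by zero is therefore closed. The first term gives $\nu(T,V,\omega,r)\gtrsim|\log r|^{1/4}$.
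\end{proof}

\section{Applications in intersection theory}\label{S:inter}

\subsection{Wedgeability and continuity}

\begin{proof}[Proof of assertions (1) and (2) of Theorem \ref{T:wedge}]
Here $n=(m-1)k$. Near a given point of $\Delta$, choose an adapted chart in which $t:=-\log|z|$ differs from $-\log\mathrm{dist}(\cdot,\Delta)$ by less than $\frac14$. Let $\alpha=\ddc\log|z|^2$, so that $\alpha^n=0$ and $\alpha\lesssim\widehat\omega$ outside $\Delta$. Fix a smooth function $\rho\ge0$, not identically zero, supported in $(\frac14,\frac34)$. Put $\rho_s:=\rho(t-s)$.

Let $\phi=\phi_0(w)\,\Omega$, where $\phi_0$ is a real test function and $\Omega$ is a constant strongly positive $(k-p,k-p)$-form in $w$. Such forms span the test forms of this bidegree. For large $s$ define
\[
f(s):=\int\rho_s\,\T\wedge\phi\wedge dt\wedge d^ct\wedge\alpha^{n-1}.
\]
This is the value of $\T_\lambda$ on a fixed test form, for any $\lambda$ with $|\lambda|=e^s$. So if $\T_{\lambda_i}\to\pi^*S$, then $f(\log|\lambda_i|)\to c\,\langle S,\phi\rangle$, where $c>0$ depends only on $\rho$ and $n$. For (1), it suffices to show that $f$ has a limit at infinity.

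Since $\T$ is closed and $\alpha^n=0$, Stokes' formula gives
\[
f'(s)=\int\rho_s\,\T\wedge d\phi\wedge d^ct\wedge\alpha^{n-1},\qquad
f''(s)=\int\rho_s\,\T\wedge\ddc\phi\wedge\alpha^{n-1}.
\]
For a large integer $M$, the function $\rho_M$ is supported in the shell that defines $a_M$. Apply the Cauchy--Schwarz inequality to the positive current $\T\wedge\Omega\wedge\alpha^{n-1}$ of bidimension $(1,1)$. As the dilates of $\T$ have bounded mass, we get
\begin{equation}\label{e:CS}
|f'(M)|^2\lesssim a_M\int_{w\in\operatorname{supp}\phi_0}\rho_M\,\T\wedge\Omega\wedge dt\wedge d^ct\wedge\alpha^{n-1}\lesssim a_M .
\end{equation}
Also, $\int_{N_1}^{N_2}|f''|\lesssim\sum_{i=N_1}^{N_2}a_i$ for large integers $N_1\le N_2$. Hence, if $N_0$ is large, $M,N\ge N_0$ and $s\in[N,N+1]$, then
\[
|f'(s)|\lesssim\sqrt{a_M}+\sum_{i=\min(M,N)}^{\max(M,N)}a_i+a_{N+1}.
\]
Take the infimum over $M$ and sum over $N$. Since $a_{N+1}$ is at most the term of index $N+1$ of $\Sc_{N_0}(a)$, we obtain
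\begin{equation}\label{e:var}
\int_{N_0}^\infty|f'(s)|\,ds\le C\,\Sc_{N_0}(a),
\end{equation}
with $C$ independent of $N_0$.

For fixed $N_0$ there is a $C'$ with $\sqrt{a_{N_0}}\le C'a_{N_0}$. Replacing any $M<N_0$ by $N_0$ shows that $\Sc_{N_0}(a)\le(1+C')\Sc_0(a)$. This proves (1).

For (2), let $f_\ell$ be the function attached to $\T_\ell$. The $\T_\ell$ have bounded mass. The integral in \eqref{e:CS} is then bounded uniformly in $M$ and $\ell$. Otherwise a suitable sum $\sum_i2^{-i}\T_{\ell_i}$ would contradict Theorem \ref{T:main}\,(1). So \eqref{e:var} holds with $C$ independent of $\ell$, and $f_\ell(s)$ converges as $s\to\infty$, uniformly in $\ell$. For fixed $s$ we have $f_\ell(s)\to f(s)$. Hence $f$ has a limit at infinity, and the two limits commute. This is the assertion.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of assertion (3) of Theorem \ref{T:wedge}]
Put $b(t):=b_{\lfloor t\rfloor}$ for $t\ge0$, and $b(t):=0$ for $t<0$. For $t\ge0$ let
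\[
\psi(t):=\inf_{s\ge0}\Big(\sqrt{b(s)}+\Big|\int_s^tb\,\Big|\Big).
\]
Then $\psi$ is Lipschitz, $\psi^2\le b$, and $|\psi'|\le b$ almost everywhere. Since $b_M\lesssim\sqrt{b_M}$, the $N$-th term of $\Sc_0(b)$ is at most $C\psi(t)+b_N$ for $t\in[N,N+1)$. So $\Sc_0(b)=\infty$ implies $\int_0^\infty\psi=\infty$.

Let $\varepsilon(t):=\sin\int_0^t\psi$, multiplied by a smooth function equal to $0$ for $t\le\frac12$ and to $1$ for $t\ge1$. Then $|\varepsilon''|+\varepsilon'^{\,2}\lesssim b$. Use coordinates $(z,w)$ on $\P^1\times\P^1$, and let $t=-\log|z|$. Let $\omega$ be the Fubini--Study form in $w$, and let $G(w)$ be a nonconstant smooth real function. On $\{z\ne0\}$ put
\[
T_1:=\omega+\ddc\big(\varepsilon(t)G(w)\big)+\mu,\qquad \mu:=b(t)\,dt\wedge d^ct .
\]
If $G$ is small in $\mathcal C^2$, then $T_1\asymp\omega+\mu$. So $T_1$ has finite mass, and extends by zero to a positive closed current. Let $T_2:=[z=0]$.

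Denote by $(z',w')$ the coordinates on the second factor of $X^2$. Along $\Delta$, use $(z',w)$ as base coordinates, and $z-z'$ and $\zeta:=w'-w$ as normal coordinates. Since $\varepsilon'(t)\to0$ and $\int_t^\infty b\to0$, we have
\[
\T_\lambda-[z'=0]\wedge\big(\omega+\varepsilon(\log|\lambda|)\,\ddc G\big)\longrightarrow0 .
\]
So the horizontal dimension is minimal. If $\int_0^\infty\psi=\infty$, then $\varepsilon$ has no limit, and the tangent current is not unique.

It remains to estimate $a_N(\T)$. On $\{z'=0\}$, the distance to $\Delta$ is comparable to $(|z|^2+|\zeta|^2)^{1/2}$. The metric $\widehat\omega$ is comparable to the Euclidean form plus $\ddc\log(|z|^2+|\zeta|^2)$, and the square of the latter form vanishes. The term $\omega$ contributes $O(e^{-2N})$ to $a_N$. Up to the same error, the contribution of $\mu$ is comparable to the integral over the shell of
\[
\frac{|z|^2}{(|z|^2+|\zeta|^2)^2}\;\mu\wedge\ddc|\zeta|^2\wedge\omega .
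\]
This integral is bounded above and below by constant multiples of sums $\sum_{i\ge N+O(1)}b_i\,e^{2(N-i)}$. As $\frac12\le b_{i+1}/b_i\le2<e^2$, these sums are comparable to $b_N$, and $e^{-2N}=o(b_N)$. Thus $a_N(\T)\asymp b_N$.
\end{proof}

\begin{remark}
Closedness is essential in Theorem \ref{T:wedge}\,(1), and even in the Dini criterion. Keep the notation above, but take $\varepsilon=\sin\log\log t$ for large $t$. The current
\[
T:=\omega+\big(d(\varepsilon\,d^cG)\big)^{1,1}+d\varepsilon\wedge d^c\varepsilon
\]
is positive and pluriharmonic on $\P^1\times\P^1$. Along $V=\{z=0\}$, the function $\nu(T,V,1,r)$ is constant, and $\nu(T,V,\omega,r)=O(1/(t\log^2t))$ with $t=-\log r$. So the Dini condition holds. Yet every current $\omega+c\,\ddc G$ with $|c|\le1$ is tangent to $T$. This example seems incompatible with \cite[Theorem 1.13]{CNS} as stated. No proof in the present article relies on that paper.
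\end{remark}

\end{document}
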